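# A general form is determined by its Hessian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Ciliberto and Ottaviani that the Hessian map on hypersurfaces of degree $d\ge3$ in $\mathbb P^r$, $r\ge2$, is birational onto its image, except for plane cubics. For $r\ge 3$ we give an explicit dense open set, defined by the singularities of the Hessian, on which a form is determined by its Hessian among all forms. The method adapts Kleppe's comparison between a determinantal ring and the cokernel of its matrix.

## 1. Introduction

We work over $\mathbb C$. Let $R=\mathbb C[x_0,\dots,x_r]$. For $f\in R_d$, let $H_f$ be the matrix of second partial derivatives and put $\operatorname{hess}(f)=\det H_f$. The *Hessian map* is
$$h_{d,r}:\mathbb P(R_d)\dashrightarrow \mathbb P(R_{(r+1)(d-2)}),\qquad [f]\mapsto[\operatorname{hess}(f)].$$
Classically, $h_{3,2}$ has degree $3$. Ciliberto and Ottaviani [CO22] conjectured that $h_{d,r}$ is birational onto its image in every other case with $r\ge2$ and $d\ge3$.

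### Previous results

* Ciliberto and Ottaviani [CO22] proved that $h_{d,r}$ is generically finite for $r\ge2$, $d\ge3$, and that it is birational onto its image for cubic surfaces. They also treated binary forms and the restriction of $h_{d,r}$ to forms of Waring rank $r+2$.
* Dimca and Sticlaru [DS] proved the conjecture for plane quartics.
* Ciliberto and Ottaviani [CO26] proved it for $r=2$, $d\ge4$, $d\ne5$, and left plane quintics open. See also Beorchia [Be].
* Bricalli [Br] proved that a general cubic threefold of Waring rank $6$ is the only smooth cubic threefold with its Hessian.

To our knowledge, cubic surfaces were the only known case of the conjecture with $r\ge3$.

### New results

**Theorem A.** *Let $r\ge2$, $d\ge3$ and $(d,r)\neq(3,2)$. Then $h_{d,r}$ is birational onto its image.*

The new cases are all pairs $(d,r)\ne(3,3)$ with $r\ge3$, and the pair $(5,2)$. We prove every case below except $(4,2)$, which we quote from [DS] and [CO26].

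For $r\ge3$ we prove more. Put
$$\nu(n,e)=e^3\binom{n+1}{3}.$$
Let $h$ be a form of degree $ne$ in $m\ge4$ variables. We call $h$ **$(n,e)$-nodal** if, for some $3$-plane $\Pi\subset\mathbb P^{m-1}$, the scheme $V(h)\cap\Pi$ is a surface whose only singularities are at most $\nu(n,e)$ nodes (ordinary double points).

**Theorem B.** *Let $r\ge3$ and $d\ge3$. The set*
$$U=\{[f]\in\mathbb P(R_d): \operatorname{hess}(f)\text{ is }(r+1,d-2)\text{-nodal}\}$$
*is open and dense. For every $[f]\in U$:*

1. *if $g\in R_d$ and $\operatorname{hess}(g)$ is a nonzero multiple of $\operatorname{hess}(f)$, then $g$ is a multiple of $f$;*
2. *the differential of $h_{d,r}$ at $[f]$ is injective.*

Except possibly for cubic surfaces, even the abstract isomorphism class of the Hessian hypersurface determines $[f]\in U$ up to projective equivalence (Corollary 4.1).

The main ingredient is a uniqueness theorem for symmetric determinantal representations. Write $\operatorname{Sym}_n(R_e)$ for the space of symmetric $n\times n$ matrices of forms of degree $e$.

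**Theorem C.** *Let $R$ have $m\ge4$ variables, and let $n\ge3$, $e\ge1$. Suppose that $A,B\in\operatorname{Sym}_n(R_e)$ have the same determinant and that it is $(n,e)$-nodal. Then $B=P^TAP$ for some $P\in GL_n(\mathbb C)$. The determinant of a general $A\in\operatorname{Sym}_n(R_e)$ is $(n,e)$-nodal.*

For quartic symmetroids this is [BHORS, Proposition 11]. For general symmetric matrices of linear forms, Brassil and Reichstein [BR] proved that the number of congruence classes with a given determinant is finite.

### Method

Kleppe [Kl] studies a determinantal ring $R/I$ through the cokernel $M$ of its matrix. The ideal $I$ is the Fitting ideal of $M$, so deformations of $M$ induce deformations of $R/I$. He identifies the tangent map with the edge map $\delta$ in
$$0\to \operatorname{Ext}^1_{R/I}(M,M)\to\operatorname{Ext}^1_R(M,M)\xrightarrow{\ \delta\ }\operatorname{Hom}_R(I,\operatorname{End}M)\to\operatorname{Ext}^2_{R/I}(M,M).$$
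On a square matrix $A$, this map is given by Ile's formula $\dot A\mapsto\operatorname{tr}(\operatorname{adj}(A)\dot A)$. If $M$ has only scalar endomorphisms of degree zero and $\delta$ is injective in degree zero, then deformations of the ring determine those of the module [Kl, §3].

Kleppe works locally and in codimension at least two. We carry out a global version of his comparison for hypersurfaces, using the factorization
$$f\longmapsto \operatorname{coker}H_f\longmapsto \operatorname{Fitt}_0(\operatorname{coker}H_f)=(\operatorname{hess} f).$$
Section 2 inverts the first arrow, because the cokernel has only scalar endomorphisms. Section 3 inverts the second arrow for $r\ge3$, using the singular locus. For $r=2$, Section 5 recovers the matrix from the image of the tangent map instead.

Three other ideas are borrowed. Lemma 2.3 uses the centre of a form, introduced by Harrison [Har]. Proposition 3.3 follows the theory of even sets of nodes of Catanese [Ca] and Casnati–Catanese [CC]. Section 5 uses the principle by which variational Torelli theorems imply generic Torelli theorems [CDT].

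## 2. The cokernel determines the form

In this section $R$ has $m\ge3$ variables and $e\geq1$. For $A\in\operatorname{Sym}_n(R_e)$ with $\det A\ne0$, define a sheaf $\mathcal M_A$ on $\mathbb P^{m-1}$ by
$$0\to\mathcal O(-e)^n\xrightarrow{\ A\ }\mathcal O^n\to\mathcal M_A\to0. \tag{1}$$
The first two lemmas are standard; compare [KV].

**Lemma 2.1.** *Let $A\in\operatorname{Sym}_n(R_e)$ have irreducible determinant. If constant matrices $C,D$ satisfy $AC=DA$, then $C=D=\lambda I$ for some $\lambda\in\mathbb C$.*

*Proof.* After subtracting the same scalar matrix from $C$ and $D$, we may assume that $C$ is singular. The matrices $C$ and $D$ are conjugate over the fraction field of $R$. Hence their kernels have the same dimension $k\ge1$.

Every $A(x)$ maps $\ker C$ into $\ker D$. If $k<n$, then in suitable constant bases $A$ is block triangular, with square diagonal blocks of sizes $k$ and $n-k$. This contradicts the irreducibility of $\det A$. So $k=n$ and $C=D=0$. ∎

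**Lemma 2.2.** *Let $A,B\in\operatorname{Sym}_n(R_e)$ have irreducible determinants. If $\mathcal M_A\cong\mathcal M_B$, then $B=P^TAP$ for some $P\in GL_n(\mathbb C)$.*

*Proof.* We have $H^1(\mathbb P^{m-1},\mathcal O(j))=0$ for all $j$. So (1) gives a minimal graded free resolution of $\bigoplus_jH^0(\mathcal M_A(j))$, and likewise for $B$. Uniqueness of minimal resolutions gives $B=QAP$ with $P,Q\in GL_n(\mathbb C)$.

Since $A$ and $B$ are symmetric, $QAP=P^TAQ^T$. Equivalently,
$$A\,P(Q^T)^{-1}=Q^{-1}P^T A.$$
By Lemma 2.1, $Q$ is a scalar multiple of $P^T$. Rescaling $P$ finishes the proof. ∎

**Lemma 2.3.** *Let $f,g\in R_d$ with $d\ge3$ and $\operatorname{hess}(f)$ irreducible. Suppose that one of the following holds for a constant matrix $C$:*

* (a) *$H_g=C^TH_fC$, and $C$ is invertible;*
* (b) *$H_g=C^TH_f+H_fC$.*

*Then $g\in\mathbb Cf$.*

*Proof.* For constant vectors $u,v,w$ put $T(u,v,w)=\partial_u\partial_v\partial_wf$. Differentiating the hypothesis gives
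$$\partial_u\partial_v\partial_wg=\begin{cases}T(Cu,Cv,w)&\text{in case (a)},\\ T(Cu,v,w)+T(u,Cv,w)&\text{in case (b)}.\end{cases}$$
The left side is symmetric in $v$ and $w$. In both cases it follows that
$$T(u,Cv,w)=T(u,v,Cw)\quad\text{for all }u,v,w.$$
In case (a) this uses the invertibility of $C$.

Thus all first partial derivatives of $C^TH_f-H_fC$ vanish. Its entries are forms of degree $d-2>0$, so $C^TH_f=H_fC$. By Lemma 2.1, $C$ is scalar. Hence $H_g=cH_f$ for a constant $c$, and $g=cf$ by Euler's formula. ∎

## 3. The determinant determines the cokernel

In this section $R$ has $m\ge4$ variables, $n\ge3$, $e\ge 1$, and $\nu=\nu(n,e)$.

Let $A\in\operatorname{Sym}_n(R_e)$, let $W\subset\mathbb C^m$ be a subspace of dimension $4$, and put $\Pi=\mathbb P(W)$. We say that $A$ is **transversal on $W$** if, for every $x\in W\setminus\{0\}$, the linear map
$$W\oplus\operatorname{Mat}_n(\mathbb C)\to\operatorname{Sym}_n(\mathbb C),\qquad (v,C)\mapsto\partial_vA(x)+C^TA(x)+A(x)C \tag{2}$$
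is surjective. This says that $A:W\setminus\{0\}\to\operatorname{Sym}_n(\mathbb C)$ is transverse to every congruence orbit.

We first put this condition in local form. Fix $p=[x]\in\Pi$, and let $K=\ker A(x)$ have dimension $k$. The matrices $C^TA(x)+A(x)C$ are exactly the symmetric forms that vanish on $K\times K$. Also $\partial_xA(x)=eA(x)$. So (2) is surjective if and only if
$$W/\mathbb Cx\to\operatorname{Sym}^2K^*,\qquad v\mapsto\partial_vA(x)|_{K\times K} \tag{3}$$
is surjective.

Choose a basis of $\mathbb C^n$ whose last $k$ vectors span $K$. In an affine chart of $\Pi$ around $p$, write
$$A=\begin{pmatrix}A_1&A_2\\A_2^T&A_3\end{pmatrix},\qquad N=A_3-A_2^TA_1^{-1}A_2.$$
Here $A_1(p)$ is invertible and $A_2(p)=A_3(p)=0$. The symmetric $k\times k$ matrix $N$ vanishes at $p$, and its linear part is the map (3). Moreover, $\det N$ is a local equation of
$$S=V(\det A)\cap\Pi.$$

**Lemma 3.1.** *The matrix $A$ is transversal on $W$ if and only if $S$ is a surface whose only singularities are at most $\nu$ nodes. In that case $A$ has corank $2$ at every node of $S$ and corank $1$ at every other point of $S$.*

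*Proof.* We use the following count.

$(*)$ *Suppose that $A$ has corank at most $2$ on $\Pi$, and that (3) is bijective at every point of corank $2$. Then there are exactly $\nu$ points of corank $2$.*

Indeed, since $n\ge3$, the matrix $A$ defines a morphism $\varphi:\Pi\to\mathbb P(\operatorname{Sym}_n(\mathbb C))$ with $\varphi^*\mathcal O(1)=\mathcal O(e)$. The variety of symmetric matrices of corank at least $2$ has codimension $3$ and degree $\binom{n+1}3$ [HT]. By hypothesis, $\varphi$ meets it transversally and only at smooth points. So its preimage consists of $e^3\binom{n+1}{3}$ points.

Suppose that $A$ is transversal on $W$. Surjectivity of (3) gives $k(k+1)/2\le3$, so $k\le2$. If $k=1$, then $\det N$ has nonzero linear part, and $S$ is a smooth surface at $p$. If $k=2$, then
$$N=\begin{pmatrix}a&b\\b&c\end{pmatrix}$$
with $a,b,c$ local coordinates, so $S=\{ac=b^2\}$ has a node at $p$. By $(*)$, there are exactly $\nu$ nodes.

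Conversely, suppose that $S$ is a surface whose only singularities are at most $\nu$ nodes. The multiplicity of $S$ at $p$ is at least $k$, so $k\le2$. At a smooth point of $S$ we have $k=1$, and (3) is surjective. At a point with $k=2$, the surface is singular, so it has a node. The quadratic part of $ac-b^2$ then has rank $3$. Hence the linear parts of $a,b,c$ are independent, and (3) is bijective.

By $(*)$, there are $\nu$ points of corank $2$. They therefore exhaust the singular points of $S$, and $A$ is transversal on $W$. ∎

In particular, transversality on $W$ depends only on $\det A$.

**Lemma 3.2.** *Transversality is an open condition on $(A,W)\in\operatorname{Sym}_n(R_e)\times\operatorname{Gr}(4,m)$.*

*Let $E\subset\operatorname{Sym}_n(R_e)$ be a linear subspace such that evaluation $E\to\operatorname{Sym}_n(\mathbb C)$ is surjective at every $x\ne0$. Then, for any fixed $W$, a general $A\in E$ is transversal on $W$.*

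*Proof.* The triples $(A,W,[x])$ with $x\in W$ at which (2) is not surjective form a closed set. The projection that forgets $[x]$ is proper. This proves openness.

The evaluation map $E\times(W\setminus\{0\})\to\operatorname{Sym}_n(\mathbb C)$ is a submersion. So the preimage $Z$ of each of the finitely many congruence orbits is smooth. By generic smoothness, a general $A\in E$ is a regular value of each projection $Z\to E$. For such $A$, the map $x\mapsto A(x)$ is transverse to every orbit. ∎

**Proposition 3.3.** *Theorem C's uniqueness statement holds for $m=4$.*

*Proof.* The surface $S=V(\det A)=V(\det B)\subset\mathbb P^3$ has isolated singularities. It is therefore normal and integral, and $\det A$ is irreducible. By Lemma 2.2, it suffices to show that $\mathcal M_A\cong\mathcal M_B$.

The sheaf $\mathcal M_A$ is annihilated by $\det A$. By (1), it is a maximal Cohen–Macaulay $\mathcal O_S$-module, hence reflexive. By Lemma 3.1, it is invertible on the smooth locus $S^\circ$ and needs two generators at every node. The same holds for $\mathcal M_B$. Put
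$$\mathcal L=\mathcal Hom(\mathcal M_B,\mathcal M_A).$$

*Step 1: $\mathcal L$ is invertible.* The completed local ring at a node is $\mathbb C[[a,b,c]]/(ac-b^2)$, whose class group is $\mathbb Z/2$. The completed stalks of $\mathcal M_A$ and $\mathcal M_B$ are reflexive of rank one and are not free. They are therefore isomorphic. So the completed stalk of $\mathcal L$ is free of rank one, and hence so is its stalk.

*Step 2: $\mathcal L^{2}\cong\mathcal O_S$.* On $S^\circ$ there is an exact sequence of vector bundles
$$0\to\mathcal K\to\mathcal O(-e)^n\xrightarrow{A}\mathcal O^n\to\mathcal M_A\to0 .$$
Dualizing and using $A=A^T$ gives $\mathcal K\cong\mathcal M_A^{-1}(-e)$. Taking determinants gives $\mathcal K\cong\mathcal M_A(-ne)$. Thus $\mathcal M_A^{2}\cong\mathcal O((n-1)e)$ on $S^\circ$, and likewise for $B$. So $\mathcal L^2$ is trivial on $S^\circ$, and hence on $S$ by normality.

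*Step 3: $\mathcal L\cong\mathcal O_S$.* By a theorem of Fulton and Hansen, an irreducible subvariety of $\mathbb P^N$ of dimension greater than $N/2$ has no nontrivial connected finite étale cover [La, §3.4]. This applies to $S$. A line bundle of exact order $j$ defines a connected étale cover of degree $j$. So $\operatorname{Pic}(S)$ is torsion free, and $\mathcal L\cong\mathcal O_S$.

It follows that $\mathcal M_A\cong\mathcal M_B$ on $S^\circ$. Both sheaves are reflexive, so they are isomorphic on $S$. ∎

**Proof of Theorem C.** The last assertion follows from Lemmas 3.1 and 3.2 with $E=\operatorname{Sym}_n(R_e)$.

Now let $\det A=\det B$ be $(n,e)$-nodal. By the same lemmas, the subspaces on which $A$ is transversal form a nonempty open set $\mathcal W\subset\operatorname{Gr}(4,m)$. For each $W\in\mathcal W$, Proposition 3.3 gives $P_W\in GL_n(\mathbb C)$ with
$$B|_W=P_W^T\,A|_W\,P_W .$$

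Fix $W_1\in\mathcal W$. Replacing $A$ by $P_{W_1}^TAP_{W_1}$, and changing the $P_W$ accordingly, we may assume that $A=B$ on $W_1$. By Bertini's theorem, there is a $3$-dimensional subspace $W_0\subset W_1$ on which $\det A$ defines a smooth plane curve. In particular, $\det(A|_{W_0})$ is irreducible.

Let $W\in\mathcal W$ contain $W_0$. On $W_0$ we have $AP_W=(P_W^T)^{-1}A$. Lemma 2.1 gives $P_W=\pm I$, so $A=B$ on $W$. These subspaces $W$ form a nonempty open subset of $\mathbb P(\mathbb C^m/W_0)$. Their union is dense in $\mathbb C^m$, so $A=B$. ∎

## 4. Forms in at least four variables

**Proof of Theorem B.** Put $m=n=r+1$ and $e=d-2$.

*The set $U$ is open and dense.* We claim that $f\mapsto H_f(x)$ maps $R_d$ onto $\operatorname{Sym}_n(\mathbb C)$ for every $x\ne0$. After a change of coordinates, we may take $x=(1,0,\dots,0)$. For $0\le i\le j\le r$, the Hessian matrix of $x_0^{d-2}x_ix_j$ at $x$ is a nonzero multiple of $E_{ij}+E_{ji}$, where the $E_{ij}$ are the matrix units. This proves the claim.

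By Lemma 3.1, $[f]\in U$ if and only if $H_f$ is transversal on some $W$. So $U$ is open and dense by Lemma 3.2, applied to $E=\{H_f:f\in R_d\}$.

Now let $[f]\in U$. Then $\operatorname{hess}(f)$ is irreducible, because its restriction to some $3$-plane is irreducible.

*Proof of (1).* Rescale $g$ so that $\operatorname{hess}(g)=\operatorname{hess}(f)$. Theorem C gives $H_g=P^TH_fP$. Lemma 2.3(a) then gives $g\in\mathbb Cf$.

*Proof of (2).* The differential of $\operatorname{hess}:R_d\to R_{ne}$ at $f$ is
$$L_f(u)=\operatorname{tr}\big(\operatorname{adj}(H_f)H_u\big). \tag{4}$$
This is Kleppe's tangent map, restricted to Hessian matrices. Since $L_f(f)=n\operatorname{hess}(f)$, it suffices to show that $L_f(u)=0$ implies $u\in\mathbb Cf$.

We use part of Józefiak's resolution [Jo]. If the submaximal minors of a symmetric matrix $A$ over $R$ generate an ideal of height $3$, which is the largest possible height, then
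$$\mathfrak{sl}_n(R)\xrightarrow{\ C\mapsto C^TA+AC\ }\operatorname{Sym}_n(R)\xrightarrow{\ Y\mapsto\operatorname{tr}(\operatorname{adj}(A)Y)\ }R$$
is exact.

By Lemma 3.1, the locus where $H_f$ has corank at least $2$ meets some $3$-plane in a finite set. So it has codimension at least $3$, and the sequence is exact for $A=H_f$. If $L_f(u)=0$, we get $H_u=C^TH_f+H_fC$. Taking homogeneous parts, we may assume that $C$ is constant. Lemma 2.3(b) gives $u\in\mathbb Cf$. ∎

**Corollary 4.1.** *Let $r\ge3$, $d\ge3$, $(d,r)\ne(3,3)$ and $[f]\in U$. Let $g\in R_d$ with $\operatorname{hess}(g)\ne0$. Every isomorphism of schemes $V(\operatorname{hess}f)\to V(\operatorname{hess}g)$ is induced by a projective transformation carrying $V(f)$ to $V(g)$.*

*Proof.* We first show that the isomorphism preserves $\mathcal O(1)$. For $r\ge4$, the Grothendieck–Lefschetz theorem says that $\mathcal O(1)$ generates the Picard group of any hypersurface in $\mathbb P^r$. For $r=3$ and $d\ge4$, both dualizing sheaves are $\mathcal O(4d-12)$, and $\operatorname{Pic}V(\operatorname{hess}f)$ is torsion free by Step 3 of Proposition 3.3.

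On both hypersurfaces $H^0(\mathcal O(1))=R_1$. So the isomorphism is induced by some $\gamma\in GL_{r+1}(\mathbb C)$. Now
$$\operatorname{hess}(g\circ\gamma)=(\det\gamma)^2\operatorname{hess}(g)\circ\gamma$$
is a nonzero multiple of $\operatorname{hess}(f)$. Theorem B gives $g\circ\gamma\in\mathbb Cf$. ∎

## 5. Ternary forms

Let $R=\mathbb C[x,y,z]$, $d\ge5$ and $e=d-2\ge3$. We show that the image of the tangent map (4) determines the adjugate of $H_f$.

For a linear form $\ell$ with coefficient vector $\lambda$, we have $H_{\ell^d}=d(d-1)\ell^e\lambda\lambda^T$. Hence
$$L_f(\ell^d)=d(d-1)\,\ell^e\cdot\lambda^T\operatorname{adj}(H_f)\lambda. \tag{5}$$

**Lemma 5.1.** *For a general pair $(f,\ell)\in R_d\times R_1$,*
$$\{u\in R_d:\ \ell^e\text{ divides }L_f(u)\}=\mathbb C\,\ell^d.$$

*Proof.* The space on the left contains $\ell^d$ by (5). It is the kernel of $R_d\to R_{3e}/\ell^eR_{2e}$, so its dimension is upper semicontinuous for $\ell\ne0$. It therefore suffices to find one pair for which equality holds.

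Take
$$\ell=z,\qquad f=\frac{x^d+y^d}{d(d-1)}+\frac{z^2\theta}{2},\qquad \theta=(x+y)^e.$$
Write $\theta'=e(x+y)^{e-1}$ and $\theta''=e(e-1)(x+y)^{e-2}$, and put
$$\rho=\tfrac12\theta\theta''-\theta'^2=-\tfrac12e(e+1)(x+y)^{2e-2}.$$
Then
$$H_f=\begin{pmatrix}x^e+\frac12z^2\theta''&\frac12z^2\theta''&z\theta'\\ \frac12z^2\theta''&y^e+\frac12z^2\theta''&z\theta'\\ z\theta'&z\theta'&\theta\end{pmatrix}.$$
Computing the cofactors gives
$$\begin{aligned}L_f(u)={}&x^ey^eu_{zz}+y^e\big(\theta u_{xx}-2z\theta'u_{xz}+\tfrac12z^2\theta''u_{zz}\big)\\&+x^e\big(\theta u_{yy}-2z\theta'u_{yz}+\tfrac12z^2\theta''u_{zz}\big)+z^2\rho\,(\partial_x-\partial_y)^2u .\end{aligned} \tag{6}$$

Write $u=\sum_k u_k(x,y)z^k/k!$, and suppose that $z^e$ divides $L_f(u)$. Since $e\ge3$, the coefficients of $z^0$, $z^1$ and $z^2$ in (6) vanish.

*Coefficient of $z^0$.* We have
$$x^ey^eu_2+\theta\,(y^eu_{0,xx}+x^eu_{0,yy})=0.$$
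Since $\theta$ is prime to $xy$, it follows that $x^e\mid u_{0,xx}$ and $y^e\mid u_{0,yy}$. Comparing degrees gives $u_{0,xx}=\alpha x^e$ and $u_{0,yy}=\beta y^e$ with $\alpha,\beta\in\mathbb C$. A binary form of degree at least $3$ killed by $\partial_x^2$ and $\partial_y^2$ is zero. Therefore
$$u_0=\frac{\alpha x^d+\beta y^d}{d(d-1)},\qquad u_2=-(\alpha+\beta)\theta .$$

*Coefficient of $z^2$.* With this value of $u_2$,
$$\tfrac12\theta u_{2,xx}-2\theta'u_{2,x}+\tfrac12\theta''u_2=-2(\alpha+\beta)\rho,$$
and the same holds with $y$ in place of $x$. So the equation is
$$\tfrac12x^ey^eu_4+\rho\,\big[\alpha x^e+\beta y^e-2(\alpha+\beta)(x^e+y^e)\big]=0 .$$
Setting $y=0$ gives $\alpha=2(\alpha+\beta)$. Setting $x=0$ gives $\beta=2(\alpha+\beta)$. Hence $\alpha=\beta=0$ and $u_0=0$.

*Coefficient of $z^1$.* We have
$$x^ey^eu_3+y^e(\theta u_{1,xx}-2\theta'u_{1,x})+x^e(\theta u_{1,yy}-2\theta'u_{1,y})=0 .$$
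So $x^e$ divides $(x+y)u_{1,xx}-2e\,u_{1,x}$. Write $u_1=\sum_{i=0}^{e+1}a_ix^iy^{e+1-i}$ and $b_i=(i+1)a_{i+1}$. The divisibility says that $(i+1)b_{i+1}=(2e-i)b_i$ for $0\le i<e$. Thus
$$(i+1)a_{i+1}=\binom{2e}{i}a_1\qquad(0\le i\le e).$$
Interchanging $x$ and $y$ gives
$$(i+1)a_{e-i}=\binom{2e}{i}a_e\qquad(0\le i\le e).$$
For $i=e-1$ these read
$$e\,a_e=\binom{2e}{e-1}a_1,\qquad e\,a_1=\binom{2e}{e-1}a_e.$$
Since $\binom{2e}{e-1}>e$, we get $a_1=a_e=0$. Then all the $a_i$ vanish, so $u_1=0$.

*Conclusion.* Suppose that $u\ne0$, and let $k\ge2$ be minimal with $u_k\ne0$. By (6), the coefficient of $z^{k-2}$ in $L_f(u)$ is $x^ey^eu_k/(k-2)!$, which is nonzero. So $k-2\ge e$. This means $k=d$, and $u\in\mathbb Cz^d$. ∎

**Proposition 5.2.** *Let $f$ be a general ternary form of degree $d\ge5$. If $g\in R_d$ and $\operatorname{hess}(g)$ is a nonzero multiple of $\operatorname{hess}(f)$, then $g\in\mathbb Cf$.*

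*Proof.* Rescale $g$ so that $\operatorname{hess}(g)=\operatorname{hess}(f)=h$. Let $Y\subset R_{3e}$ be the closure of the image of $\operatorname{hess}$. By generic smoothness, there is a smooth dense open set $Y^\circ\subset Y\setminus\{0\}$ over which the morphism $\operatorname{hess}:R_d\to Y$ is smooth. Since $f$ is general, $h\in Y^\circ$. Therefore
$$L_g(R_d)=T_hY=L_f(R_d).$$

For $p,\lambda\in\mathbb C^3$ put
$$F_p(\lambda)=\lambda^T\operatorname{adj}(H_f(p))\lambda,\qquad G_p(\lambda)=\lambda^T\operatorname{adj}(H_g(p))\lambda .$$
Let $\ell$ be a general linear form, with coefficient vector $\lambda$. The form $L_g(\ell^d)$ lies in $L_f(R_d)$ and is divisible by $\ell^e$. By Lemma 5.1, it is a multiple of $L_f(\ell^d)$. By (5), $G_p(\lambda)=c(\lambda)F_p(\lambda)$ with $c(\lambda)$ independent of $p$. So we have the polynomial identity
$$G_p(\lambda)F_q(\lambda)=G_q(\lambda)F_p(\lambda)\qquad\text{for all }p,q,\lambda. \tag{7}$$

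Choose general points $p$ and $q$. The quadratic form $F_q$ is nondegenerate in three variables, so it is irreducible. The matrices $H_f(p)$ and $H_f(q)$ are not proportional: this is an open condition on $(f,p,q)$, and it holds for the Fermat form at general points. Both matrices are invertible, so $F_p$ and $F_q$ are not proportional either.

By (7), $F_q$ divides $G_q$, so $G_q=cF_q$ for a constant $c$. Applying (7) again, now for every $p$, gives $\operatorname{adj}(H_g)=c\operatorname{adj}(H_f)$. Since $H_f$ and $H_g$ both have determinant $h\neq0$, we get $H_f=cH_g$. Hence $f=cg$. ∎

**Proof of Theorem A.** The map $h_{d,r}$ is injective on a dense open set, by Theorem B when $r\ge3$ and by Proposition 5.2 when $r=2$ and $d\ge5$. In characteristic zero, it is therefore birational onto its image. The remaining case $(d,r)=(4,2)$ is proved in [DS] and in [CO26, Theorem 1.1]. ∎

The Hessian map is defined over $\mathbb Q$, so Theorem A holds over every algebraically closed field of characteristic zero.
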